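\documentclass[11pt]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\tg}{\widetilde\gamma}
\newcommand{\tp}{\widetilde p}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Local ergodicity and dimension free Kantorovich contraction\\
for lattice diffusions with rare resets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a translation invariant lattice system of diffusions contracts an
$\ell^1$ Kantorovich distance at a rate that does not depend on the number of
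particles. Reflection couplings give this for weak interactions. We show that it is
\emph{equivalent} to exponential ergodicity of finite windows, and that both
properties survive small perturbations of the drift. This holds in every lattice
dimension, at any interaction strength, and without reversibility or monotonicity,
provided that the particles in random cubes are occasionally reset. The resets may be
arbitrarily rare, but the tail of their radii must not be exponentially small. Without
resets we prove less: a local disturbance is forgotten in total variation on the whole
lattice outside an exponentially sparse family of small cubes.
\end{abstract}

\section{Introduction}

Let particles $X^i_t\in\R^k$, indexed by the sites of the torus $G=(\Z/N\Z)^d$, move
according to
\begin{equation}\label{eq:sde}
dX^i_t\ =\ b_0(X^i_t)\,dt\,+\,\gamma^i(X_t)\,dt\,+\,dB^i_t,\qquad i\in G .
\end{equation}
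The $B^i$ are independent Brownian motions, $b_0$ is a one-sided Lipschitz vector
field, and the interaction $\gamma^i$ is a bounded Lipschitz function of the particles
next to site $i$. We are interested in bounds that are uniform in $N$.\medskip

By a componentwise reflection coupling, Eberle \cite{E} showed that such systems
contract a Kantorovich distance with cost $\sum_if(|x^i-y^i|)$, $f$ concave, at a rate
independent of $N$. The drift $b_0$ has to be contractive only at large distances, but
the interaction has to be weak. A condition of the same kind appears in later work on
mean-field systems \cite{DEGZ,LWZ}. Some restriction is needed, since a phase
transition destroys ergodicity. This raises the question whether loss of ergodicity is
the \emph{only} obstruction: does a system that forgets its initial state
exponentially fast in finite windows always contract? A closely related question is
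whether such ergodicity persists when the dynamics is slightly changed.\medskip

Results of this type have relied on additional structure. For reversible dynamics,
mixing conditions and functional inequalities are linked by the theory of Dobrushin and
Shlosman \cite{DS} and of Stroock and Zegarlinski \cite{SZ}. For attractive spin
systems, a monotone coupling turns ergodicity into a pathwise statement
\cite{Ho,MO}. Crawford and De Roeck \cite{CDR} used this to prove stability under
general small perturbations, and they left open whether attractivity is needed. Without
such structure, uniform rapid mixing implies that local observables depend continuously
on the dynamics \cite{CLMP}, but this does not show that the perturbed system is
ergodic. For quantum dynamics, rapid mixing can in fact be unstable; see \cite{MRSCT}
for counterexamples and sufficient conditions.\medskip

In this paper we answer both questions positively, for all $d$ and all interaction
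strengths, after adding a weak source of collective noise to \eqref{eq:sde}. At integer
times, the particles in each cube of radius $r$ are returned to the origin with a small
probability $a_r$. This is a form of stochastic resetting, cf.\ \cite{NG}. We only
require that $a_r$ does not decay exponentially. The total intensity may be as small as
one likes, and the assumption holds for a generic sequence $(a_r)$. It is nevertheless
a real assumption: \emph{we do not prove the equivalence for \eqref{eq:sde} without
resets}. Section~\ref{sec:erasure} contains what we can show in that case.\medskip

The first two examples below indicate which systems are covered, and the third shows
where the difficulty lies.

\begin{example}[{\bf Interacting Langevin diffusions}]
Let $b_0=-\nabla U/2$ with $U(u)=(1-|u|^2)^2$, and let
$\gamma^i(x)=-\beta\sum_{j\sim i}\nabla V(x^i-x^j)$, where $V$ has bounded first and
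second derivatives. In \cite{E}, contractivity is obtained for small $|\beta|$. With
resets, Theorem~\ref{thm:main} shows that it holds for exactly those $\beta$ for which
the system is locally exponentially ergodic, and that these $\beta$ form an open set.
\end{example}

\begin{example}[{\bf Non-reciprocal interactions}]
The same conclusion holds for $\gamma^i(x)=\sum_{|j|\le1}J_j\tanh(x^{i+j})$ with
arbitrary matrices $J_j$ and $\tanh$ acting coordinatewise. In general these systems
are neither reversible nor monotone, and their stationary laws are unknown.
\end{example}

\begin{example}[{\bf Information that no window sees}]\label{ex:parity}
For a discrete analogue, put spins $\pm1$ on a cycle and flip each pair of neighbours
at rate one. The law on any fixed interval becomes uniform exponentially fast, but the
product of all spins is conserved. Two configurations that differ at one site therefore
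have mutually singular laws at all times, and the Hamming Kantorovich distance does not
contract. Thus local ergodicity does not formally imply contractivity: information can
remain in correlations of arbitrarily long range.
\end{example}

The proof does not construct a Markovian coupling. Two copies that start with a local
discrepancy are first run until both look like equilibrium on a very large cube. The
discrepancy can then be regarded as a \emph{move} that changes a configuration locally
without changing its law on that cube. We perform this move, or not, at the centre of
each of many erased cubes, according to fair coin tosses. If a single move could be
detected from outside the erased cubes, then the coins would leave an amount of
information of the order of the volume. Local ergodicity allows only an amount of the
order of the surface.\medskip

Several ingredients are familiar. Volume and surface terms in the entropy are compared
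in \cite{RvH,MT}, and for error correcting codes in \cite{BPT}. The chain rule along a
random order of erasures is the argument behind the area theorem of coding theory
\cite{MMU}. We also use the Markov field property of interacting diffusions on path
space \cite{LRW}, coupling by change of measure \cite{ATW}, and path coupling
\cite{BD}; the versions needed here are proved below. The new step is the planting of
law preserving moves. It converts an entropy bound, which is an average over sites,
into a bound at a given site that holds for every initial configuration.\medskip

Section~\ref{sec:main} states the results for diffusions with resets, and
Section~\ref{sec:erasure} the underlying estimate, which needs no resets.
Sections~\ref{sec:couplings} to~\ref{sec:contraction} contain the proofs.

\section{Main results for diffusions with resets}\label{sec:main}

\subsection{Local ergodicity and contractivity}

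We use the supremum distance $|i-j|$ on $G$, and we write
$\La(z,R)=\{i:|i-z|\le R\}$ and $\La_R=\La(0,R)$. Radii and the times $n$ are integers.
Let $f(r)=\min(r,1)$, and set
$$d_f(x,y)=\sum_{i\in G}f(|x^i-y^i|),\qquad
W_f(\mu,\nu)=\inf_\eta\int d_f\,d\eta ,$$
where $\eta$ runs over the couplings of $\mu$ and $\nu$. The total variation distance,
normalized to be at most $1$, is denoted by $\|\mu-\nu\|$, and that of the marginals
on $A\subseteq G$ by $\|\mu-\nu\|_A$.

Fix $L\in(0,\infty)$. We assume that $b_0$ is locally Lipschitz and that
$(u-v)\cdot(b_0(u)-b_0(v))\le L|u-v|^2$. An interaction $\gamma$ is \emph{admissible}
if
\begin{equation}\label{eq:adm}
|\gamma^i(x)|\le L\qquad\mbox{and}\qquad
|\gamma^i(x)-\gamma^i(y)|\le L\max_{|j-i|\le1}f(|x^j-y^j|)
\end{equation}
for all $i,x,y$. It is \emph{homogeneous} if, in addition,
$\gamma^i(x)=\Gamma\big((x^{i+j})_{|j|\le1}\big)$ for a function $\Gamma$ that does not
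depend on $N$. We put $\|\tg-\gamma\|_\infty=\sup_{i,x}|\tg^i(x)-\gamma^i(x)|$.

Next, let $a_r\ge0$, $r\ge1$, satisfy
\begin{equation}\label{eq:moment}
\sum_{r\ge1}r^{d+1}a_r\ \le\ 1 .
\end{equation}
Let $\omega(n,z,r)$, for $n\ge0$, $z\in G$ and $r\ge1$, be independent Bernoulli
variables with means $a_r$, independent of $B$. If $\omega(n,z,r)=1$, then all
particles in $\La(z,r)$ are set to $0$ immediately after time $n$. In between, the
system follows \eqref{eq:sde}. Thus the paths are left continuous, and $(X_n)$ is a
homogeneous Markov chain. Its $n$-step kernel is denoted by $p_n$, or by $\tp_n$ if the
interaction is $\tg$. The choice $a\equiv0$ gives back \eqref{eq:sde}.

Local ergodicity is measured by
$$\tau_N(n,R)=\sup_{x,y}\|p_n(x,\cdot)-p_n(y,\cdot)\|_{\La_R},\qquad
\tau(n,R)=\limsup_{N\to\infty}\tau_N(n,R).$$
The window is kept fixed as $N\to\infty$, so $\tau$ says nothing directly about the
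law of the whole configuration. The supremum runs over all initial states, which is
appropriate for strongly confining drifts as in the first two examples. Our assumption
on the resets is
\begin{equation}\label{eq:tail}
\limsup_{r\to\infty}\ r^{-1}\log a_r\ =\ 0 .
\end{equation}

\begin{thm}[{\bf Equivalence of ergodicity, contractivity and stability}]
\label{thm:main}
Let $\gamma$ be homogeneous, and assume \eqref{eq:tail}. Then the following statements
are equivalent.
\begin{enumerate}
\item[(i)] There are $A,q,c\in(0,\infty)$ such that $\tau(n,R)\le A\,R^q\,e^{-cn}$ for
all $n,R\ge1$.
\item[(ii)] There are $A,c,N_0\in(0,\infty)$ such that
\begin{equation}\label{eq:contr}
W_f(\mu p_n,\nu p_n)\ \le\ A\,e^{-cn}\,W_f(\mu,\nu)
\end{equation}
for all $N\ge N_0$, all $n\ge0$ and all probability measures $\mu,\nu$.
\item[(iii)] There are $A,c,N_0,\eps\in(0,\infty)$ such that \eqref{eq:contr} holds in
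the same range for $\tp_n$, whenever $\tg$ is admissible and
$\|\tg-\gamma\|_\infty\le\eps$.
\end{enumerate}
\end{thm}

The perturbation in (iii) need not be homogeneous. Applying the theorem to homogeneous
perturbations shows that (i) is an open condition on $\gamma$.

\begin{remark}[{\bf Size of the resets}]
Condition \eqref{eq:tail} allows $a_r=\eta\,e^{-r^\beta}$ with $\beta<1$ and
arbitrarily small $\eta>0$. It also allows $a_r=0$ outside an arbitrarily thin infinite
set. Such resets do not produce contractivity by swallowing the region that a
disturbance can reach. Indeed, on $\Z^d$ the probability that $\La_n$ is covered by a
reset at time $n$, for some $n$, is at most $\sum_r(r+1)(2r+1)^da_r$, and this can be
arbitrarily small.
\end{remark}

\begin{remark}[{\bf Genericity}]
Equip the sequences satisfying \eqref{eq:moment} with the distance
$\sum r^{d+1}|a_r-a_r'|$. Then \eqref{eq:tail} defines the set
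$\bigcap_m\bigcup_{r\ge m}\{a_r>e^{-r/m}\}$, a countable intersection of dense open
sets. Hence, for a generic law of the resets, the equivalence holds for all drifts
simultaneously.
\end{remark}

Theorem~\ref{thm:main} follows from a quantitative criterion that involves one time,
one window and one reset radius. From now on, $C$ denotes constants that depend only on
$d$ and $L$ and may change from line to line. For $\alpha\in(0,1]$ let
\begin{equation}\label{eq:Theta}
\Theta(n,R,\alpha)\ =\ \Big(\frac{n}{\alpha R}\Big)^{1/3}
+\,R^d\,\big(\tau(n,7R)+e^{-n/2}\big),
\end{equation}
and define $\Theta_N$ in the same way with $\tau_N$ in place of $\tau$.

\begin{thm}[{\bf Criterion at a single scale}]\label{thm:scale}
There are $K_1\in\mathbb N$ and $\theta_0>0$, depending only on $d$ and $L$, with the
following property. Let $\gamma$ be homogeneous, and suppose that for some $n\ge1$ and
$K_1n\le r\le R$,
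$$a_r>0\qquad\mbox{and}\qquad n^d\,\Theta(n,R,a_r)\ <\ \theta_0 .$$
Then (iii) holds with $\eps=e^{-K_1n}$, $c=\log2/(2n+2)$ and $A=Cn^d$.
\end{thm}

Condition \eqref{eq:tail} is not needed here. In particular, the resets may have
bounded range.

\subsection{Consequences}

Local ergodicity controls the law of the entire system, also after a perturbation.

\begin{coroll}[{\bf Global mixing in logarithmic time}]\label{cor:mix}
Let $\gamma$ be homogeneous, and assume \eqref{eq:tail} and (i). With the constants of
(iii), for $N\ge N_0$ and admissible $\tg$ with $\|\tg-\gamma\|_\infty\le\eps$, the
chain has a unique stationary distribution $\pi$, and
$$\sup_x\|\tp_n(x,\cdot)-\pi\|\ \le\ C\,A\,N^d\,e^{-c(n-1)}
\qquad\mbox{for }n\ge1 .$$
\end{coroll}

Moreover, intermediate rates of convergence do not occur.

\begin{coroll}[{\bf Polynomial decay implies exponential decay}]\label{cor:poly}
Let $\gamma$ be homogeneous, and suppose that $\limsup_r r^\beta a_r>0$ for some
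$\beta>0$. If $\tau(n,R)\le A\,R^qn^{-s}$ for all $n,R\ge1$, where $q>0$ and
$s>(d+q)(\beta+3d+2)+d$, then (i), (ii) and (iii) hold.
\end{coroll}

\section{Main results for sparse erasures}\label{sec:erasure}

In this section $(a_r)$ is any sequence satisfying \eqref{eq:moment}, for instance
$a\equiv0$. Let $\mathcal H\subseteq G$ contain each site independently with
probability $\alpha$, and let
$$F\ =\ \bigcup_{z\in\mathcal H}\La(z,r).$$
The next theorem bounds what an observer can learn about a local change of the initial
state if he sees the final state on all of $G\setminus F$. It is the central estimate
of the paper.

\begin{thm}[{\bf Forgetting outside a sparse set}]\label{thm:erase}
Let $\gamma$ be homogeneous, and let $n\ge1$, $K_1n\le r\le R$, $\alpha\in(0,1]$ and
$N\ge20R$. Let $\tg$ be admissible with $\|\tg-\gamma\|_\infty\le e^{-K_1n}$. If $x$
and $y$ agree outside a cube of radius $n$, then
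$$\E\,\big\|\tp_{2n}(x,\cdot)-\tp_{2n}(y,\cdot)\big\|_{G\setminus F}\ \le\
C\,\Theta_N(n,R,\alpha).$$
\end{thm}

Let $Q$ be the kernel that runs the chain with interaction $\tg$ for $2n+1$ steps and
then sets the particles in an independent copy of $F$ to $0$.

\begin{coroll}[{\bf Diffusions without resets}]\label{cor:pure}
Let $a\equiv0$, let $\gamma$ be homogeneous, and assume (i). There is $\lambda>0$ such
that the following holds for all large $n$, with $r=K_1n$, $\alpha=e^{-\lambda n}$ and
$N\ge N_0(n)$. For $\tg$, $x$ and $y$ as in Theorem~\ref{thm:erase}, and for all
$\mu,\nu$,
$$\E\,\|\tp_{2n}(x,\cdot)-\tp_{2n}(y,\cdot)\|_{G\setminus F}\le e^{-\lambda n/4}
\qquad\mbox{and}\qquad
W_f(\mu Q,\nu Q)\le e^{-\lambda n/4}\,W_f(\mu,\nu).$$
\end{coroll}

Thus every locally exponentially ergodic system \eqref{eq:sde} becomes contractive if,
from time to time, an exponentially small fraction of its particles is reset. It
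matters that $F$ consists of small isolated cubes. Erasing a grid of thick walls would
cut the lattice into nearly independent windows, to which (i) applies directly.

\begin{remark}[{\bf What is not proved}]
We do not know how to remove $F$ from Corollary~\ref{cor:pure}. The proof uses erased
cubes of radius $r$ at a density of at least $e^{-\lambda r/K_1}$. The natural lower
bound for the probability that the Brownian noise overwrites such a cube is
exponentially small in $r^d$, which is not enough. Example~\ref{ex:parity} suggests
that an argument without erasures has to use ellipticity in a more substantial way.
\end{remark}

\section{Couplings by change of measure}\label{sec:couplings}

For each continuous driving path, \eqref{eq:sde} has a unique global solution. Hence
$X$ is a measurable function of $(X_0,\omega,B)$. If $h$ is bounded and adapted, then
by Girsanov's theorem and Pinsker's inequality,
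\begin{equation}\label{eq:girsanov}
\Big\|{\rm Law}\Big(B+\int_0^\cdot h_s\,ds\Big)-{\rm Law}(B)\Big\|\ \le\
\frac12\Big(\E\int_0^n|h_s|^2\,ds\Big)^{1/2}
\qquad\mbox{on }[0,n].
\end{equation}
We apply this conditionally on $\omega$. All interactions in this section and the next
are admissible, but not necessarily homogeneous.

\begin{lemma}[{\bf Speed of propagation}]\label{lem:speed}
There is $K\in\mathbb N$, depending only on $L$, with the following property. Let
$\|\tg-\gamma\|_\infty\le\eps$, $D=\{j:x^j\neq y^j\}$,
$\delta=\max_jf(|x^j-y^j|)$, $A\cap D=\emptyset$ and $n\ge1$. Then the laws of
$\big(\omega,(X^i_t)_{i\in A,\,t\le n}\big)$ for the data $(x,\gamma)$ and $(y,\tg)$
have total variation distance at most
$$e^{Kn}\sum_{i\in A}\big(\delta\,e^{-\dist(i,D)}+\eps\big).$$
\end{lemma}

{\bf Proof.} Let $X$ be the solution for $(x,\gamma)$. Set $Y^i=X^i$ for $i\in A$. For
$i\notin A$, let $Y^i$ solve the equation for $(y,\tg)$ with the same $B^i$ and the same
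resets. Put $\rho^i_t=f(|X^i_t-Y^i_t|)$ and $w_i=\delta e^{-\dist(i,D)}+\eps$. We may
assume $w_i>0$, since otherwise the data coincide. Resets do not increase $\rho^i$, so
$$\rho^i_t\ \le\ \rho^i_0+\int_0^t\Big(2L\max_{|j-i|\le1}\rho^j_s+\eps\Big)\,ds .$$
We have $\rho^i_0\le w_i$, $\eps\le w_i$, and $w_j\le e\,w_i$ for $|j-i|\le1$. By
Gronwall's lemma, $\rho^i_t\le m_tw_i$ with $m_t=(1+t)e^{2eLt}$.

The process $Y$ solves the full system for $(y,\tg)$ driven by $B+\int h$, where
$h^i=\gamma^i(X)-\tg^i(Y)$ for $i\in A$ and $h^i=0$ otherwise. Since
$|h^i_t|\le(1+eLm_t)w_i$ and $Y=X$ on $A$, the claim follows from
\eqref{eq:girsanov}.~$\Box$\medskip

In particular, if $x$ and $y$ agree outside $\La(i,m)$, then for all $j\ge0$,
\begin{equation}\label{eq:outside}
\|p_n(x,\cdot)-p_n(y,\cdot)\|_{G\setminus\La(i,m+j)}\ \le\
C\,(m+1)^{d-1}e^{Kn-j/2}\,\delta .
\end{equation}

\begin{lemma}[{\bf Total variation and $W_f$}]\label{lem:tv}
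\begin{enumerate}
\item[(a)] $\|\mu p_1-\nu p_1\|\le C\,W_f(\mu,\nu)$ for all $\mu,\nu$.
\item[(b)] Let $n\ge1$, and let $P$ be the kernel $p_n$, possibly followed by setting an
independent random set of particles to $0$. Suppose that
$\|P(x,\cdot)-P(y,\cdot)\|\le\theta\,d_f(x,y)$ whenever $x$ and $y$ differ at one site
only. Then $W_f(\mu P,\nu P)\le C\,(n^d\theta+e^{-n})\,W_f(\mu,\nu)$.
\end{enumerate}
In particular, $W_f(\mu p_n,\nu p_n)\le Cn^d\,W_f(\mu,\nu)$ for $n\ge1$.
\end{lemma}

{\bf Proof.} (a) By convexity and the triangle inequality, it suffices to treat Dirac
measures at points $x,y$ that differ at one site $i$. We may assume that
$\delta=|x^i-y^i|\le1$, and that $i$ is not reset at time $0$. Set $Y^j=X^j$ for
$j\neq i$. Until $Y^i$ meets $X^i$, let
$$dY^i=\Big(b_0(Y^i)+\gamma^i(X)+e^L\delta\,\frac{X^i-Y^i}{|X^i-Y^i|}\Big)dt+dB^i,
\qquad Y^i_0=y^i,$$
and let $Y^i=X^i$ afterwards. Before the meeting time, the derivative of
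$e^{-Lt}|X^i_t-Y^i_t|$ is at most $-\delta$. Hence $|X^i_t-Y^i_t|\le e^L\delta$ and
$X_1=Y_1$. Moreover, $Y$ solves the system driven by $B+\int h$, where $h$ is supported
in $\La(i,1)$ and $|h|\le C\delta$. Now apply \eqref{eq:girsanov}.

(b) Let $\varphi$ be $1$-Lipschitz for $d_f$, and let $x,y$ differ only at $i$. Let
$\varphi_j(u)$ be the value of $\varphi$ after the coordinates of $u$ in $\La(i,j)$ have
been set to $0$, and let $\varphi_{-1}=\varphi$. The difference
$\varphi_{j-1}-\varphi_j$ is bounded by $C(j+1)^{d-1}$ and depends only on coordinates
outside $\La(i,j-1)$. For large $j$, $\varphi_j$ is constant. Therefore
$$|P\varphi(x)-P\varphi(y)|\ \le\ C\sum_{j\ge0}(j+1)^{d-1}\,
\|P(x,\cdot)-P(y,\cdot)\|_{G\setminus\La(i,j-1)} .$$
We use the hypothesis for $j\le4(K+1)n$, and \eqref{eq:outside} with $m=0$ for larger
$j$. This gives the bound $C(n^d\theta+e^{-n})\,d_f(x,y)$. Changing one site at a time,
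we obtain the same bound for all $x,y$. The claim follows by Kantorovich duality.
~$\Box$

\section{Observations through a shell}\label{sec:shell}

Fix a time $n\ge1$ and a cube $\La=\La(z,R)$ with $R\ge1$ and $2R+7\le N$. Its
\emph{shell} is $S=\{i:R<|i-z|\le R+2\}$. Let $\omega_S$ be the family of all
$\omega(m,z',r')$ with $m<n$ and $\La(z',r')\cap S\neq\emptyset$. For
$F\subseteq\La$ we consider the observation
$$O(\La,F)\ =\ \Big((X^i_n)_{i\in\La\setminus F},\ (X^i_t)_{i\in S,\,t\le n},\
\omega_S\Big).$$
Let $\Delta_\La(x,y;F)$ be the total variation distance between its laws for the
initial states $x$ and $y$. This quantity is decreasing in $F$. It involves only sites
near $\La$, but by the next lemma it controls the whole torus.

\begin{lemma}[{\bf Screening}]\label{lem:screen}
Suppose that $x=y$ outside $\La$, and let $F\subseteq\La$. Then
$$\|p_n(x,\cdot)-p_n(y,\cdot)\|_{G\setminus F}\le\Delta_\La(x,y;F),
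\qquad\mbox{and}\qquad
\Delta_{\La'}(x,y;F)\le\Delta_\La(x,y;F)$$
for every cube $\La'\supseteq\La$ as above.
\end{lemma}

{\bf Proof.} We divide the paths and resets up to time $n$ into three groups. The
\emph{inner} data are the paths in $\La$ and the resets of cubes contained in $\La$.
The \emph{shell} data are the paths in $S$ and $\omega_S$. The rest are the
\emph{outer} data. Since cubes are connected, an outer reset does not touch
$\La\cup S$.

If $\gamma=0$, then the inner and outer data are conditionally independent given the
shell data, and the conditional law of the outer data does not depend on $x|_\La$. The
law for general $\gamma$ has the density
$$\prod_{i\in G}\exp\Big(\int_0^n\gamma^i(X_t)\cdot dB^i_t
-\frac12\int_0^n|\gamma^i(X_t)|^2\,dt\Big)$$
with respect to the law for $\gamma=0$, where $dB^i=dX^i-b_0(X^i)\,dt$ between resets.
The $i$-th factor is a function of the paths in $\La(i,1)$ and the resets that cover
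$i$. It therefore involves only inner and shell data if $|i-z|\le R+1$, and only shell
and outer data otherwise. By Bayes' formula, the conditional law of the outer data
given all other data depends only on the shell data and on $x|_{G\setminus\La}$.

Hence the outer data can be added to $O(\La,F)$ by a Markov kernel that is the same for
$x$ and $y$. This does not change the total variation distance. Both
$(X^i_n)_{i\notin F}$ and $O(\La',F)$ are functions of the extended
observation.~$\Box$\medskip

The second lemma says that, up to a small error, the observation carries information
about $x|_\La$ only of the order of the surface of $\La$.

\begin{lemma}[{\bf Surface bound}]\label{lem:surface}
Let $\La=\La_R$ and $\theta\in(0,1)$, and let $P_x$ be the law of $O(\La,\emptyset)$
for the initial state $x$. For every $x_*$ there are probability measures $P_*$ and
$\widehat P_x$, the latter defined for all $x$ with $x=x_*$ outside $\La$, such that
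$$\|P_x-\widehat P_x\|\ \le\ \theta+\tau_N(n,R)\qquad\mbox{and}\qquad
\widehat P_x\ \le\ \exp\big(CnR^{d-1}/\theta\big)\,P_* .$$
They depend measurably on $(x,x_*)$.
\end{lemma}

{\bf Proof.} Write $O(\La,\emptyset)=(Y,\zeta)$, where $Y=(X^i_n)_{i\in\La}$ and
$\zeta$ is the shell data. Let $\nu_x$ be the law of $Y$. Let $S^+$ be the set of sites
within distance $1$ of $S$, and let $\P'$ be the law of the system in which $\gamma^i$
is replaced by $0$ for $i\in S^+$. Under $\P'$, the variables $Y$ and $\zeta$ are
conditionally independent given $\omega_S$. The law $\kappa$ of $\zeta$ under $\P'$
does not depend on $x|_\La$. Given $\omega$, the Girsanov densities of $\P$ and $\P'$
with respect to each other have second moments at most $e^J$, where
$J=nL^2|S^+|\le CnR^{d-1}$.

Fix a value $\sigma$ of the discrete variable $\omega_S$ with $\P(\sigma)>0$, and a set
$A$ of observations. Put $g(u)=\kappa(\{\zeta:(u,\zeta)\in A\}\mid\sigma)\in[0,1]$. Two
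applications of the Cauchy--Schwarz inequality give
\begin{align*}
P_x(A\mid\sigma)\ &\le\ e^{J/2}\,\E'[g(Y)\mid\sigma]^{1/2}\ \le\
e^{3J/4}\,\E[g(Y)\mid\sigma]^{1/4}\\
&\le\ e^{3J/4}\,\P(\sigma)^{-1/4}\,(\nu_x\otimes\kappa)(A\mid\sigma)^{1/4}.
\end{align*}
In particular, $P_x$ has a density $\rho$ with respect to $\nu_x\otimes\kappa$.

A Bernoulli variable with mean $a_r$ has entropy at most
$a_r\log(e/a_r)\le(1+r)a_r+e^{-r}$. So by \eqref{eq:moment}, the entropy $H$ of
$\omega_S$ satisfies
$$H\ \le\ n\,|S|\sum_{r\ge1}(2r+1)^d\big((1+r)a_r+e^{-r}\big)\ \le\ CnR^{d-1}.$$
By Markov's inequality, the values $\sigma$ with $\P(\sigma)<e^{-2H/\theta}$ have total
probability at most $\theta/2$. Averaging over the other values and using Jensen's
inequality, we obtain
$$P_x(A)\ \le\ \theta/2+e^{3J/4+H/(2\theta)}\,(\nu_x\otimes\kappa)(A)^{1/4}.$$
Let $M=(2/\theta)^4e^{3J+2H/\theta}$. Since $(\nu_x\otimes\kappa)(\rho>M)\le1/M$, it
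follows that $P_x(\rho>M)\le\theta$.

Now let $P_*=\nu_{x_*}\otimes\kappa$. The measure
$\rho\,1_{\{\rho\le M\}}\,\big((\nu_x\wedge\nu_{x_*})\otimes\kappa\big)$ lies below both
$P_x$ and $MP_*$. As $\int\rho(u,\zeta)\,\kappa(d\zeta)=1$ for $\nu_x$-almost every
$u$, its mass is at least $1-\|\nu_x-\nu_{x_*}\|-\theta\ge1-\tau_N(n,R)-\theta$. We
define $\widehat P_x$ as $P_x\wedge MP_*$ plus the multiple of $P_*$ that makes the
total mass one. Then $\widehat P_x\le(M+1)P_*$, and
$\log(M+1)\le CnR^{d-1}/\theta$.~$\Box$

\section{Proof of the erasure estimate}\label{sec:proof}

{\bf Proof of Theorem \ref{thm:erase}.} We set $\ell=(2K+5)n$ and $K_1=3K+6$, so that
$r-\ell\ge(K+1)n$. Abbreviate $\tau=\tau_N(n,7R)$ and
$\theta=(n/(\alpha R))^{1/3}$. We may assume that $\theta<1$ and $R^de^{-n/2}\le1$,
since otherwise the bound is trivial. After translating $x$, $y$ and $\tg$, we may also
assume that $x=y$ outside $\La_n$. The quantities $\Delta$ below refer to time $n$ and
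to the homogeneous interaction $\gamma$.

We use Lemma~\ref{lem:speed} repeatedly in the following form.
\begin{itemize}
\item[$(*)$] Suppose that only sites in $\La_{7R}$ are observed, up to time $n$. Then
the law of the observation changes by at most $CR^de^{-n}$ if $\tg$ is replaced by
$\gamma$, or if the initial state is changed at distance at least $r-\ell$ from the
observed sites.
\end{itemize}

\emph{Step 1: From the discrepancy to a move.} By \eqref{eq:outside}, the laws
$\tp_n(x,\cdot)$ and $\tp_n(y,\cdot)$ are $Ce^{-n}$-close outside $\La_\ell$. We couple
them optimally there, and replace the second configuration by the first if the two
differ outside $\La_\ell$. This gives a pair $(U,V)$ such that $U=V$ outside
$\La_\ell$, $U$ has law $\tp_n(x,\cdot)$, and the law of $V$ is within $Ce^{-n}$ of
$\tp_n(y,\cdot)$.

The measure $\mu=p_n(0,\cdot)$ is translation invariant. By $(*)$ and the definition of
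$\tau$, the laws of $U$ and $V$ on $\La_{7R}$ are within
$$\eta\ =\ \tau+CR^de^{-n}$$
of that of $\mu$. For $F'\subseteq\La_{4R}$ let
$$\phi(F')\ =\ \E\,\Delta_{\La_{4R}}(U,V;F'),$$
and let $F_0\subseteq F$ be the union of the cubes $\La(z,r)$ with
$z\in\mathcal H\cap\La_{2R}$. By the Markov property at time $n$,
Lemma~\ref{lem:screen} for $\tg$, and $(*)$,
\begin{equation}\label{eq:step1}
\E\,\|\tp_{2n}(x,\cdot)-\tp_{2n}(y,\cdot)\|_{G\setminus F}\ \le\
\E\,\phi(F_0)+CR^de^{-n}.
\end{equation}
It remains to bound $\E\,\phi(F_0)$.\smallskip

\emph{Step 2: Planting many moves.} Give the sites $z\in\La_R$ independent labels
$u_z$, uniform on $[0,1]$. Let $z_1,\dots,z_m$ be the sites with $u_z\le\alpha$, listed
in order of decreasing label. In Steps 2 to 4 we condition on the labels.

To \emph{truncate} a configuration means to set it to $0$ outside $\La_{6R}$. Let
$\mu_0$ be the image of $\mu$ under truncation. For $z\in\La_R$, let $\Pi_z$ be the law
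of the pair obtained by translating $(U,V)$ by $z$ and then truncating. Since
$\La_{6R}-z\subseteq\La_{7R}$ and $\mu$ is translation invariant, both marginals of
$\Pi_z$ are within $\eta$ of $\mu_0$. Let $\mathcal K_z$ be a conditional law of the
second component given the first, chosen so that it changes only coordinates in
$\La(z,\ell)$.

Let $Z_0$ have law $\mu_0$. For $j=1,\dots,m$, draw $Z_j'$ from
$\mathcal K_{z_j}(Z_{j-1},\cdot)$, toss an independent fair coin $\xi_j$, and set
$$Z_j=Z_j'\ \mbox{ if }\xi_j=1,\qquad Z_j=Z_{j-1}\ \mbox{ if }\xi_j=0 .$$
If the law of $Z_{j-1}$ is within $2(j-1)\eta$ of $\mu_0$, then the law of
$(Z_{j-1},Z_j')$ is within $(2j-1)\eta$ of $\Pi_{z_j}$, and so the law of $Z_j$ is
within $2j\eta$ of $\mu_0$. By induction,
\begin{equation}\label{eq:pair}
\big\|{\rm Law}(Z_{j-1},Z_j')-\Pi_{z_j}\big\|\ \le\ 2\,|\La_R|\,\eta
\qquad\mbox{for all }j\le m .
\end{equation}
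Thus each move takes place in the correct environment, although many others precede it.
\smallskip

\emph{Step 3: The total information is of surface order.} All $Z_j$ agree with $Z_0$
outside $\La_{2R}$. We apply Lemma~\ref{lem:surface} to the cube $\La_{3R}$ with
$x_*=Z_0$, and draw $\widehat O$ from $\widehat P_{Z_m}$. Let $\mathcal F_j$ be
generated by $Z_0$, $Z_1',\dots,Z_j'$ and $\xi_1,\dots,\xi_{j-1}$. Let $T_j$ be the
total variation distance between the conditional laws of $\widehat O$ given
$(\mathcal F_j,\xi_j=0)$ and given $(\mathcal F_j,\xi_j=1)$.

The coin $\xi_j$ is independent of $\mathcal F_j$, and both conditional laws are at
distance $T_j/2$ from their average. By Pinsker's inequality, the conditional mutual
information satisfies $I(\xi_j;\widehat O\mid\mathcal F_j)\ge\E[T_j^2]/2$. The chain
rule gives
\begin{equation}\label{eq:info}
\frac12\sum_{j=1}^m\E[T_j^2]\ \le\
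I\big((Z_j',\xi_j)_{j\le m};\,\widehat O\mid Z_0\big)\ \le\
\E\,D(\widehat P_{Z_m}\,\|\,P_*)\ \le\ \frac{CnR^{d-1}}{\theta}.
\end{equation}
Here $D$ is the relative entropy. The second inequality holds because $P_*$ depends
only on $Z_0$.\smallskip

\emph{Step 4: Erasing the later moves.} Let
$F_j=\bigcup_{i>j}\La(z_i,r)\subseteq\La_{2R}$. The configurations $Z_m$ and $Z_j$
differ only in $\bigcup_{i>j}\La(z_i,\ell)$, and this set has distance at least
$r-\ell$ from $G\setminus F_j$. Delete from $\widehat O$ the final positions in $F_j$.
By Lemma~\ref{lem:surface} and $(*)$, the conditional law of the result, given
$\mathcal F_j$ and $\xi_j$, is within $\theta+\tau+CR^de^{-n}$ of the law of
$O(\La_{3R},F_j)$ for the initial state $Z_j$. Therefore
$$T_j\ \ge\ \Delta_{\La_{3R}}(Z_{j-1},Z_j';F_j)-2\theta-2\tau-CR^de^{-n}.$$
Since $Z_{j-1}=Z_j'$ outside $\La_{3R}$ and $\La_{3R}\subseteq\La(z_j,4R)$,
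Lemma~\ref{lem:screen} allows us to replace $\La_{3R}$ by $\La(z_j,4R)$ in this
inequality.

We now take expectations and use \eqref{eq:pair} to replace the law of
$(Z_{j-1},Z_j')$ by $\Pi_{z_j}$. The observed sites lie in $\La_{5R+2}$, at distance at
least $R-1\ge r-\ell$ from the complement of $\La_{6R}$. So by $(*)$ the truncation in
$\Pi_{z_j}$ can be undone. Translating by $-z_j$, and using that $\gamma$ is
homogeneous, we arrive at
\begin{equation}\label{eq:lower}
\E[T_j]\ \ge\ \phi(F_j-z_j)-e_0,\qquad
e_0\ =\ 2\theta+CR^d\big(\tau+e^{-n/2}\big).
\end{equation}
In the error term we have used that $R^{2d}e^{-n}\le R^de^{-n/2}$.\smallskip

\emph{Step 5: Averaging over the labels.} Given $u_z=u\le\alpha$, the set
$\{z'-z:z'\in\La_R,\ u_{z'}<u\}$ is stochastically dominated by
$\mathcal H\cap\La_{2R}$. Since $\phi$ is decreasing,
$$\E\sum_{j=1}^m\phi(F_j-z_j)\ \ge\ \sum_{z\in\La_R}\int_0^\alpha\E\,\phi(F_0)\,du\
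=\ \alpha\,|\La_R|\;\E\,\phi(F_0).$$
Moreover, $\E\,m=\alpha|\La_R|$. By \eqref{eq:lower}, the Cauchy--Schwarz inequality
and \eqref{eq:info},
$$\alpha|\La_R|\,\big(\E\,\phi(F_0)-e_0\big)\ \le\ \E\sum_{j=1}^mT_j\ \le\
\Big(\alpha|\La_R|\;\frac{CnR^{d-1}}{\theta}\Big)^{1/2}.$$
Hence $\E\,\phi(F_0)\le e_0+C(n/(\alpha\theta R))^{1/2}=e_0+C\theta$. Together with
\eqref{eq:step1}, this proves the theorem.~$\Box$

\section{Proofs of the contraction results}\label{sec:contraction}

We first pass from total variation to the Kantorovich distance. Recall the kernel $Q$
from Section~\ref{sec:erasure}.

\begin{lemma}\label{lem:Q}
Under the assumptions of Theorem~\ref{thm:erase},
$W_f(\mu Q,\nu Q)\le Cn^d\,\Theta_N(n,R,\alpha)\,W_f(\mu,\nu)$ for all $\mu,\nu$.
\end{lemma}

{\bf Proof.} Write $Q=\tp_1Q'$, where $Q'$ is $\tp_{2n}$ followed by the reset of $F$.
Let $x$ and $y$ differ only at site $i$. For a measurable set $A$, put
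$g(u)=Q'(u,A)$, and let $\bar g(u)$ be the value of $g$ after the coordinates of $u$ in
$\La(i,n)$ have been set to $0$. After the reset, the configuration is a function of
$F$ and of the coordinates outside $F$. So Theorem~\ref{thm:erase} gives
$|g-\bar g|\le C\Theta_N$. By \eqref{eq:outside} and Lemma~\ref{lem:tv}(a),
\begin{align*}
|Q(x,A)-Q(y,A)|\ &\le\ \|\tp_1(x,\cdot)-\tp_1(y,\cdot)\|_{G\setminus\La(i,n)}
+C\Theta_N\,\|\tp_1(x,\cdot)-\tp_1(y,\cdot)\|\\
&\le\ C\,(e^{-n/2}+\Theta_N)\,d_f(x,y).
\end{align*}
Since $e^{-n/2}\le\Theta_N$, the claim follows from Lemma~\ref{lem:tv}(b).
~$\Box$\bigskip

{\bf Proof of Theorem \ref{thm:scale}.} Take $\alpha=a_r$. The resets at a given time
commute, and those of radius $r$ cover a copy of $F$. Hence
$\tp_{2n+2}=Q\,\tp_1^{\,\circ}$, where $\tp_1^{\,\circ}$ is the one-step kernel with
$a_r$ replaced by $0$. By Lemmas~\ref{lem:Q} and~\ref{lem:tv}, there is a constant
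$C_1$, depending only on $d$ and $L$, such that for $N\ge20R$,
$$W_f(\mu\tp_{2n+2},\nu\tp_{2n+2})\ \le\ C_1n^d\,\Theta_N(n,R,a_r)\,W_f(\mu,\nu).$$
Let $\theta_0=1/(2C_1)$. Then the factor on the right is at most $1/2$ for large $N$.
We iterate this bound, and use Lemma~\ref{lem:tv} for the remaining fewer than $2n+2$
steps.~$\Box$\bigskip

{\bf Proof of Theorem \ref{thm:main}.} Assume (i), and let
$$\lambda=\frac{\min(c,1/2)}{2(q+d+1)},\qquad R=\lceil e^{2\lambda n}\rceil .$$
Then $R^d(\tau(n,7R)+e^{-n/2})=O(e^{-2\lambda n})$. Hence, uniformly in
$\alpha\ge e^{-\lambda n}$,
\begin{equation}\label{eq:choice}
\Theta(n,R,\alpha)\ =\ O\big(n^{1/3}e^{-\lambda n/3}\big)
\qquad\mbox{as }n\to\infty .
\end{equation}
By \eqref{eq:tail}, there are arbitrarily large $r$ such that
$a_r\ge e^{-\lambda n}$ for $n=\lfloor r/K_1\rfloor$. If such an $r$ is large enough,
then $r\le R$ and $n^d\Theta(n,R,a_r)<\theta_0$. Thus Theorem~\ref{thm:scale} yields
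(iii), which contains (ii).

Conversely, assume (ii). Given $x$ and $y$, let $y'$ be equal to $y$ on
$\La_{R+(K+1)n}$ and to $x$ elsewhere. By Lemma~\ref{lem:speed},
$\|p_n(y,\cdot)-p_n(y',\cdot)\|_{\La_R}\le CR^de^{-n}$. By (ii) and
Lemma~\ref{lem:tv}(a),
$$\|p_n(x,\cdot)-p_n(y',\cdot)\|\ \le\ CAe^{-c(n-1)}\,d_f(x,y')\ \le\
CAe^{-c(n-1)}(R+n)^d .$$
Adding the two bounds gives (i) with $q=d$ and a smaller rate.~$\Box$\bigskip

{\bf Proof of Corollary \ref{cor:mix}.} The metric $d_f$ is bounded, complete and
separable, so $W_f$ is complete. By (iii), a power of $\tp_1$ is a strict contraction.
Hence $\tp_1$ has a unique fixed point $\pi$. Since $d_f\le N^d$, we have
$W_f(\tp_{n-1}(x,\cdot),\pi)\le AN^de^{-c(n-1)}$, and Lemma~\ref{lem:tv}(a) gives the
claim.~$\Box$\bigskip

{\bf Proof of Corollary \ref{cor:poly}.} Let $r\to\infty$ along a sequence on which
$r^\beta a_r$ is bounded away from $0$. Put $n=\lfloor r/K_1\rfloor$ and
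$R=\lceil n^{\beta+3d+2}\rceil$. Then
$$n^d\,\Theta(n,R,a_r)\ =\ O\big(n^{-1/3}+n^{d+(d+q)(\beta+3d+2)-s}\big)\ \to\ 0 .$$
Theorem~\ref{thm:scale} gives (iii). Since \eqref{eq:tail} holds, (i) and (ii) follow
from Theorem~\ref{thm:main}.~$\Box$\bigskip

{\bf Proof of Corollary \ref{cor:pure}.} The estimate \eqref{eq:choice} uses only (i).
With the same $\lambda$ and $R$, it gives
$Cn^d\,\Theta_N(n,R,e^{-\lambda n})\le e^{-\lambda n/4}$ for large $n$ and
$N\ge N_0(n)$. The two assertions now follow from Theorem~\ref{thm:erase} and
Lemma~\ref{lem:Q}.~$\Box$

\end{document}
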